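\documentclass[oneside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=1.1in]{geometry}

\def\ga{\mathfrak{a}}
\def\gc{\mathfrak{c}}
\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gk{\mathfrak{k}}
\def\gl{\mathfrak{l}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\def\gs{\mathfrak{s}}
\def\gu{\mathfrak{u}}
\def\gz{\mathfrak{z}}
\def\ee{\mathfrak{e}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\syp{\mathfrak{sp}}
\def\sll{\mathfrak{sl}}
\def\gll{\mathfrak{gl}}
\def\spin{\mathfrak{spin}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
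\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Real Forms and Signatures of Weakly Symmetric Spaces]
{Real Forms and Signatures of Semisimple Weakly Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chen--Wolf classification of semisimple weakly
symmetric pseudo--riemannian spaces, including the signatures of their
invariant metrics and the lists in riemannian, Lorentz and trans--Lorentz
signature. A real form is an involution of a compact pair, and its signatures
are signed sums of traces of that involution. Once the isotropy algebra is
replaced by its normalizer, the involutions and traces can be found by linear
algebra. Berger's table of symmetric pairs is not used. A few entries of the
original lists are corrected.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

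Selberg's weakly symmetric spaces \cite{S1956} share with symmetric spaces the
commutativity of their invariant differential operators. Those with compact
semisimple group are known from the work of Kr\"amer, Mikityuk, Brion and
Yakimova. Chen and Wolf \cite{CW2017} carried that list over to indefinite
metrics, as Berger \cite{B1957} had done with Cartan's list. They tabulated
the real forms, the signatures of their invariant metrics, and the spaces of
signature $(p,q)$ with $q\leq 2$. Their proof fits together entries of
Berger's table and then analyzes the isotropy representation of each real form.

We prove the classification by working on the compact form. One trace formula
replaces the separate signature computations. Passing to the normalizer
disposes of six of the twenty--one families at once, at the cost of treating
three hermitian symmetric pairs. A short argument with restricted roots
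replaces the search through Berger's table for $q\leq2$.

Homogeneous spaces are taken up to covering, with connected isotropy group, so
they are pairs of Lie algebras. An invariant metric is then a nondegenerate
invariant symmetric form on the quotient. A \emph{compact pair} $(\gg,\gh)$
comes from a compact connected semisimple group $G$ and a closed connected
subgroup $H$, where $\gh$ contains no nonzero ideal of $\gg$. It is weakly
symmetric if and only if it is spherical, that is, $L^2(G/H)$ is multiplicity
free \cite{AV1999}.

\begin{definition}\label{family}
The \textbf{real form family} of $(\gg,\gh)$ is made up of the real forms of
$(\gg_\C,\gh_\C)$, together with $(\gg_\C,\gh_\C)$ viewed as a real pair. A
\textbf{semisimple weakly symmetric space} is a member of the family of a
compact weakly symmetric pair.
\end{definition}

This is the class tabulated in \cite{CW2017}. Remark \ref{pointwise} compares
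it with the definitions by reversal of tangent vectors.

We count the identity as an involution. If $\sigma$ is an involutive
automorphism of $\gg$ and $U$ is a $\sigma$--stable subspace with eigenspaces
$U^\pm$, put $U_\sigma=U^++iU^-\subset\gg_\C$.

\begin{lemma}\label{cartan}
Up to isomorphism, the real forms of $(\gg_\C,\gh_\C)$ are the pairs
$(\gg_\sigma,\gh_\sigma)$, where $\sigma$ is an involution of $\gg$ that
preserves $\gh$.
\end{lemma}

\begin{proof}
Let $\tau$ and $\tau_0$ be the conjugations of $\gg_\C$ over $\gg$ and over the
given real form. By Cartan's argument \cite[Ch.~III, proof of Theorem
7.1]{H1978}, $P=(\tau_0\tau)^2$ is positive definite, its real powers are
automorphisms, and $\tau_1=P^{-1/4}\tau_0P^{1/4}$ commutes with $\tau$. These
powers are polynomials in $P$, so they preserve $\gh_\C$. Take
$\sigma=\tau_1|_\gg$.
\end{proof}

Conjugate involutions give isomorphic pairs. The pair $(\gg_\C,\gh_\C)$ itself
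comes from the interchange on $(\gg+\gg,\gh+\gh)$.

Call a compact pair \emph{primitive} if it is irreducible symmetric, or is one
of the pairs (5)--(16), (18)--(20) that head the entries of Tables 1 and 2.
The members of its family are also called primitive. The numbering is that of
\cite{CW2017}, except that our (1)--(3) are the hermitian symmetric bases of
the circle bundles with those numbers. As in \cite{CW2017}, the starting point
is the compact classification \cite{K1979,M1986,B1987}; see also
\cite[\S\S12.7--12.8]{W2007} and \cite[\S1]{A2010}. We use it in the following
form.

\begin{quote}
Let $(\gg,\gh)$ be a compact weakly symmetric pair and $\gk$ the normalizer of
$\gh$. Then $(\gg,\gk)$ is a direct sum of primitive pairs $(\gg_i,\gk_i)$, and
$\gh=[\gk,\gk]+\gz$ with $\gz$ in the center $\bigoplus\gc_i$ of $\gk$. The
$\gz$ that occur, which we call \emph{admissible}, are the Lie algebras of the
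subtori that project onto the sum of those $\gc_i$ for which
$(\gg_i,[\gk_i,\gk_i])$ is not spherical. For $\gc_i\ne0$, that pair is
spherical just in cases (1), (2), (3), (5), and (16) with $n\geq3$.
\end{quote}

\begin{theorem}\label{main}
{\rm (a)} The real forms of the pairs {\rm (1)--(3), (5)--(16), (18)--(20)} are
those in Tables {\rm 1} and {\rm 2}. With the dimensions $d_j$ and traces $t_j$
listed there, such a form has an invariant metric of signature $(p,q)$ if and
only if $p+q=\sum d_j$ and $p-q=\sum\pm t_j$ for some choice of signs. A real
form of an irreducible compact symmetric pair has just the signatures of plus
and minus its Killing form. The complexification of a primitive compact pair
has just the signature with $p=q$.

{\rm (b)} The semisimple weakly symmetric spaces are the pairs
$(\gg_\sigma,[\gk_\sigma,\gk_\sigma]+\gz_\sigma)$, where
$(\gg_\sigma,\gk_\sigma)$ is a direct sum of primitive real pairs and $\gz$ is
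admissible and $\sigma$--stable. Let $d$ be the codimension of $\gz$ in the
center of $\gk$. The signatures are obtained by adding one signature of each
summand and an arbitrary $(p_0,q_0)$ with $p_0+q_0=d$.

{\rm (c)} The primitive real pairs with an invariant metric of signature
$(p,q)$, $q\leq 2$, are those in Tables {\rm 3} and {\rm 4}.
\end{theorem}

In part (b), the choice $\gz=0$ in (1), (2), (3), (5), (16) gives the families
(1), (2), (3), (4), (17) of \cite{CW2017}, and general $\gz$ gives their family
(21). Like Chen and Wolf, we do not relist all the real symmetric pairs.

Section \ref{sec2} finds the involutions for simple $\gg$. Section \ref{sec3}
proves the trace formula and collects the results in Table 1. Section
\ref{sec4} treats the remaining pairs and completes (a) and (b). Section
\ref{sec5} proves (c) and records the corrections to \cite{CW2017}.

Several ingredients have appeared before. The rule of changing signs on
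Killing--orthogonal summands is the one used in \cite{CW2017}. Proposition
\ref{trace} transfers it to the compact form and shows that it yields every
signature, also when summands are equivalent. The signature of the Killing form
itself is standard \cite[Proposition 3.2.7]{KY2005}, and Kath \cite{Ka2000}
studies indefinite homogeneous metrics through compact duals. Lemma
\ref{normalizer} is known, even for geodesic orbit spaces \cite{N2016}. The
real forms of spherical pairs also occur, without signatures, in the larger
classification of Knop, Kr\"otz, Pecher and Schlichtkrull \cite{KKPS1,KKPS2}.
Lemma \ref{reflective} could be deduced from Onishchik's list of symmetric
spaces of index at most two (see \cite{BO2014}), and is related to
\cite{DL2008}. We prove both lemmas directly.

\section{Real Forms for $\gg$ Simple}\label{sec2}

Let $V=\F^n$ with $\F=\R$, $\C$ or $\H$, and let $\gl(V)$ be $\so(n)$, $\su(n)$
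or $\syp(n)$. If $\gl(V)$ is semisimple, its automorphisms are the maps
$\Ad(s)$, where $s$ is an isometry of $V$ that is linear or, for $\F=\C$,
possibly antilinear. The one exception is $\so(8)$, where this describes the
automorphisms that fix the class of the vector representation. If $\Ad(s)$ is
an involution then $s^2$ is scalar, and after scaling $s$ has one of seven
\emph{types}:
\begin{equation}\label{types}
\begin{array}{|c|l|l|c|}\hline
\F & \text{type of }s & \text{real form} & \text{trace on }\gl(V)\\ \hline
\R & s^2=1 & \so_a(n) & (a^2-n)/2\\
\R & s^2=-1 & \so^*(n) & n/2\\
\C & \text{linear, } s^2=1 & \su_a(n) & a^2-1\\
\C & \text{antilinear, } s^2=1 & \sll(n,\R) & 1-n\\
\C & \text{antilinear, } s^2=-1 & \sll(n/2,\H) & n+1\\
\H & s^2=1 & \syp_a(n) & 2a^2+n\\
\H & s^2=-1 & \syp(n,\R) & -n\\ \hline
\end{array}
\end{equation}
Here $a=\dim_\F V^+-\dim_\F V^-$, so $|a|\leq n$ and $a\equiv n \pmod 2$. We
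write $\so_a(n)=\so(\frac{n+a}2,\frac{n-a}2)$, and similarly $\su_a$, $\gu_a$,
$\syp_a$. The second and fifth types need $n$ even. The type, together with $a$
where it is defined, determines $s$ up to conjugation by linear isometries. The
trace is twice the dimension of the fixed algebra minus $\dim\gl(V)$.

\begin{lemma}\label{blocks}
Let $V=W\oplus W'$ be an orthogonal sum with $\gl(W)\neq0$, and with
$\dim W'\in\{1,2\}$ if $\F=\R$. The involutions of $\gl(V)$ that preserve
$\gl(W)$ are the $\Ad(s_W\oplus s_{W'})$ with $s_W$, $s_{W'}$ of the same type.
The trace on the off--diagonal part $\Hom_\F(W,W')$ is $aa'\dim_\R\F$ for the
three types with a parameter, and $0$ for the others.
\end{lemma}

\begin{proof}
For $\so(8)$, the vector representation has an $\gl(W)$--fixed vector and the
half--spin representations do not. So the involution is always some $\Ad(s)$,
and $s$ preserves $W=\gl(W)V$. The trace follows from (\ref{types}) by
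subtraction. For $\F=\C$ one also subtracts the trace on the block scalars,
which is $1$ for linear $s$ and $-1$ for antilinear $s$.
\end{proof}

We need three standard facts; see \cite{Ha1990} for these groups, triality, and
the real types of spin modules.
\begin{itemize}
\item[(G)] $G_2\subset SO(7)$ has one class of elements of order two. Such an
element has $a=-1$, and its centralizer $SO(4)$ is transitive on the unit
sphere of each eigenspace. It has trace $-2$ on $\gg_2$ and defines the split
form $\gg_2^*$.
\item[(S)] An element of $Spin(n)$ whose image in $SO(n)$ has square $1$ is
conjugate to $\pm x_r$, where $x_r=e_1\cdots e_r$, $r$ is even, and
$x_r^2=(-1)^{r/2}$. For $0<r<n$, conjugation by $e_re_{r+1}$ sends $x_r$ to
$-x_r$, so $x_r$ has trace $0$ on each spin or half--spin module.
\item[(N)] The normalizers of $G_2\subset O(7)$, $Spin(7)\subset O(8)$,
$Spin(9)\subset O(16)$ and $Sp(n)\subset U(2n)$ are generated by these groups
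and the scalars. Indeed they are absolutely irreducible and have no outer
automorphisms.
\end{itemize}

We now list the involutions $\sigma$ of the pairs $(\gg,\gk)$ of Table 1, up to
conjugacy. When $\gg$ is classical we write $\sigma=\Ad(s)$ and freely replace
$s$ by $-s$. The real forms are then read from (\ref{types}).
\smallskip

{\bf Case (1).} This is Lemma \ref{blocks} with $W=\C^m$.
\smallskip

{\bf Cases (2) and (11).} Here $\gk=\gu(n)$ acts on $\C^n$ or on
$\C^n\oplus\R$. Since $s$ normalizes the center of $\gk$, it is linear or
antilinear on $\C^n$. In (11) we take $s=1$ on $\R$, so $s^2=1$. In (2) an
antilinear $s$ has $s^2=1$ because $n$ is odd. Thus $s|_{\C^n}$ is a unitary
involution, or complex conjugation, or, in (2) only, $i$ times a unitary
involution.
\smallskip

{\bf Case (3).} Here $\gp=\gk^\perp$ is the half--spin module $\C^{16}$, on
which the connected group $K$ of $\gk$ acts as $U(1)\cdot Spin(10)$. As $\gp$
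generates $\gg$, the restriction $\sigma|_\gp$ determines $\sigma$. It is
linear or antilinear according to the sign of $\sigma$ on the center of $\gk$.
The two half--spin modules are complex conjugate, so $\sigma$ is accordingly
inner or outer on $\so(10)$.

In the linear case Schur's lemma gives $\sigma|_\gp=zx$ with $z\in U(1)$ and
$x\in Spin(10)$. We may take $x$ to be $1$, $x_2$, $x_4$ or a lift of a complex
structure on $\R^{10}$, and $\sigma^2=1$ fixes $z$ up to sign. For $x=1$ the
real trace is $\pm32$. For $x_2$ and $x_4$ the two signs are conjugate and the
trace is $0$, by (S). For the complex structure,
$\C^{16}=(\Lambda^0+\Lambda^2+\Lambda^4)\C^5$ gives the trace
$\pm2(1-10+5)$.

An outer involution of $\so(10)$ defines $\so(9,1)$, $\so(7,3)$ or $\so(5,5)$.
Each one extends to an automorphism of the pair, namely an element of $\Ad(K)$
times a Chevalley involution that is $-1$ on a Cartan subalgebra of $\gk$. On
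$\gp$ the extensions are antilinear isometries that commute with that real form
of $\so(10)$. They differ by scalars, so they are conjugate under $U(1)$. They
have square $1$ just when $\C^{16}$ is of real type, which holds for $\so(9,1)$
and $\so(5,5)$ and fails for $\so(7,3)$.

In all cases $\gg_\sigma=\ee_{6(\delta)}$ with $\delta=-\tr(\sigma|_\gg)$.
\smallskip

{\bf Case (5).} The map $s$ preserves both summands of $\C^{2n}\oplus\C$, and
$s^2=1$. Let $j$ be the quaternionic structure of $\C^{2n}$. By (N),
$s|_{\C^{2n}}$ is $zx$ or $zjx$ with $z\in U(1)$ and $x\in Sp(n)$. In the first
case we take $s=1$ on $\C$, and either $z=1$, $x^2=1$ or $z=i$, $x^2=-1$. In
the second case $x^2=-1$, and conjugation by block scalars normalizes $z$ and
$s|_\C$.
\smallskip

{\bf Cases (6) and (10).} In (6) we may take $s\in G_2$ by (N), and (G)
applies. In (10) the triality group $S_3$ fixes $\gg_2$ pointwise and
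represents all outer classes. By (N) the inner automorphisms that preserve
$\gg_2$ come from $G_2$. So the pair has automorphism group $G_2\times S_3$.
The transpositions are conjugate to $\Ad(1\oplus-1)$ on $\R^7\oplus\R$. Hence
$s=x\oplus\pm1$ with $x\in G_2$ and $x^2=1$.
\smallskip

{\bf Case (7).} Here $\su(3)$ is the stabilizer of a line $L\subset\R^7$, and
$\sigma=\Ad(s)$ with $s\in G_2$, $s^2=1$, $sL=L$. By (G) there are three
classes: $s=1$; $s\neq1$ and $s|_L=1$; and $s|_L=-1$. On $L^\perp=\C^3$ the
second is linear with $a=-1$ and the third is antilinear.
\smallskip

{\bf Cases (8) and (9).} By (N) and (S), $s=x_r\oplus y$ with
$r\in\{0,2,4,6\}$, $y\in O(2)$ or $O(1)$, and $y^2=(-1)^{r/2}$. For $r=0,4$
the map $y$ is $\pm1$ or, in (8), a reflection. For $r=2,6$ we are in (8) and
$y$ is a quarter turn. By (S) the sign of $y$ matters only for $r=0$. The real
form of $\spin(7)$ is $\spin(7-r,r)$.
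\smallskip

{\bf Case (12).} By Lemma \ref{blocks}, $s=x\oplus y$ on $\H^n\oplus\H$, with
$y$ in the normalizer $U(1)\cup jU(1)$ of $U(1)$. Either $x^2=1$ and we take
$y=1$, or $x^2=-1$ and $y$ is conjugate in that normalizer to $i$ or $j$.

\section{Isotropy Representations, Traces and Signature}\label{sec3}

Let $\kappa$ be the negative of the Killing form. On $U_\sigma$ it has
signature $(\dim U^+,\dim U^-)$, so that $p-q=\tr(\sigma|_U)$. The next result
holds for every compact pair, and its summands may be equivalent.

\begin{proposition}\label{trace}
Let $\sigma$ be an involution of a compact pair $(\gg,\gh)$. Write
$\gm=\gh^\perp$ as an orthogonal sum $\gm_1+\dots+\gm_r$ of minimal nonzero
subspaces stable under $\ad\gh$ and $\sigma$. The signatures of the invariant
metrics of $(\gg_\sigma,\gh_\sigma)$ are exactly the $(p,q)$ with
\[
p+q=\dim\gm,\qquad p-q=\sum\nolimits_j\pm\tr(\sigma|_{\gm_j}).
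\]
\end{proposition}

\begin{proof}
These signatures are realized by taking $\pm\kappa$ on each $(\gm_j)_\sigma$.
Let $b$ be any invariant metric on $\gm_\sigma$. For small $t\ne0$ the form
$b+t\kappa$ has the signature of $b$. It is also nondegenerate on
$(\gm_1)_\sigma$, since its determinant there is a nonzero polynomial in $t$.
The orthogonal complement of $(\gm_1)_\sigma$ for this form is a submodule
isomorphic to $(\gm_2+\dots+\gm_r)_\sigma$. By induction we may assume $r=1$.

Extend $b$ bilinearly to $\gm_\C$ and write $b(x,y)=\kappa((S+iA)x,y)$, where
$S$ and $A$ are symmetric operators on $\gm$ that commute with $\ad\gh$. Since
$b$ is real on $\gm_\sigma$, we have $\sigma S=S\sigma$ and
$\sigma A=-A\sigma$. By minimality $S$ is scalar and $A$ is zero or invertible.
If $A=0$, then $b$ is a multiple of $\kappa$. Otherwise $(1-t)+t(S+iA)$ has no
real eigenvalue for $t>0$. So the segment from $\kappa$ to $b$ consists of
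nondegenerate forms, and $b$ has the signature of $\kappa$.
\end{proof}

With $d_j=\dim\gm_j$ and $t_j=\tr(\sigma|_{\gm_j})$, the Killing form on
$(\gm_j)_\sigma$ has signature $(\frac{d_j-t_j}2,\frac{d_j+t_j}2)$. This
converts our tables to the ``metric--irreducibles'' of \cite{CW2017}.

\begin{lemma}\label{normalizer}
Let $(\gg,\gh)$ be a compact weakly symmetric pair and $\gk$ the normalizer of
$\gh$. Every $\gh$--stable subspace $U\subset\gm$ is $\gk$--stable.
\end{lemma}

\begin{proof}
Give $G/H$ the invariant riemannian metric $|x|^2+|\mathrm{pr}_U\,x|^2$, where
$|x|^2=\kappa(x,x)$. Its Laplacian commutes with $G$, and so does right
translation by any $k\in\exp\gk$. As $L^2(G/H)$ is multiplicity free, these two
operators commute. Hence the translation is an isometry. So $\Ad(k)$ preserves
the metric on $\gm$, and therefore preserves $U$.
\end{proof}

Let $(\gg,\gk)$ be primitive, and let $\gp_j$ be the irreducible summands of
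$\gp=\gk^\perp$. None is trivial, because $\gk$ is its own normalizer. For the
complexification, the interchange has minimal subspaces $\gp_j+\gp_j$, all of
trace $0$. For a symmetric pair $\gp$ is irreducible. So Proposition
\ref{trace} gives the last two assertions of Theorem \ref{main}(a).

In (6) and (7), $\gp$ is the irreducible module $\R^7$ or $\C^3$. In the other
nonsymmetric cases let $\gl\supset\gk$ be the stabilizer of the two blocks used
in Section \ref{sec2}. Then $\gp\cong\gg/\gl+\gl/\gk$. Both summands are
$\gk$--irreducible and stable under our normal forms of $\sigma$:
\[
\begin{array}{c|cccccc}
 &(5)&(8)&(9)&(10)&(11)&(12)\\ \hline
\gg/\gl&\C^{2n}&\R^8\otimes\R^2&\R^8&\R^7&\C^n&\H^n\\
\gl/\gk&\su(2n)/\syp(n)&\R^7&\R^7&\R^7&\Lambda^2\C^n&\R^2
\end{array}
\]
The traces in (3) were found above. Every other trace is a difference of the
traces on $\gg$, $\gl$ and $\gk$, which are given by (\ref{types}) and (G). For
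example, the first real form in (5) has $t_1=2\cdot 2a$ and
$t_2=(4a^2-1)-(2a^2+n)$. This yields Table 1.

In each entry the first line gives the compact pair and the $d_j$, and the
following lines give the real forms and the $t_j$. Subscripts range as in
(\ref{types}), $e=\pm1$, and $\R$ denotes a split center. Different parameters
may give the same pair.

{\small
\begin{longtable}{|l|l|l|l|}
\multicolumn{4}{c}{\bf Table 1. Real Forms and Traces, $\gg$ Simple}\\[2pt]
\hline
 & $\gg_\sigma$ & $\gk_\sigma$ & $d_j$, then $t_j$\\ \hline\hline
\endfirsthead
\hline
 & $\gg_\sigma$ & $\gk_\sigma$ & $d_j$, then $t_j$\\ \hline\hline
\endhead
{\bf (1)} $m>n\geq1$ & $\su(m+n)$ & $\gs(\gu(m)+\gu(n))$ & $2mn$\\ \hline
 & $\su_{a+b}(m+n)$ & $\gs(\gu_a(m)+\gu_b(n))$ & $2ab$\\
 & $\sll(m+n,\R)$ & $\gs(\gll(m,\R)+\gll(n,\R))$ & $0$\\
$m,n$ even & $\sll(\frac{m+n}2,\H)$ & $\gs(\gll(\frac m2,\H)+\gll(\frac n2,\H))$ & $0$\\
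\hline\hline
{\bf (2)} $n\geq5$ odd & $\so(2n)$ & $\gu(n)$ & $n(n-1)$\\ \hline
 & $\so_{2a}(2n)$ & $\gu_a(n)$ & $a^2-n$\\
 & $\so^*(2n)$ & $\gu_a(n)$ & $n-a^2$\\
 & $\so(n,n)$ & $\gll(n,\R)$ & $0$\\ \hline\hline
{\bf (3)} & $\ee_6$ & $\so(10)+\so(2)$ & $32$\\ \hline
 & $\ee_6$ & $\so(10)+\so(2)$ & $32$\\
 & $\ee_{6(-14)}$ & $\so(10)+\so(2)$ & $-32$\\
 & $\ee_{6(-14)}$ & $\so(8,2)+\so(2)$ & $0$\\
 & $\ee_{6(2)}$ & $\so(6,4)+\so(2)$ & $0$\\
 & $\ee_{6(-14)}$ & $\so^*(10)+\so(2)$ & $8$\\
 & $\ee_{6(2)}$ & $\so^*(10)+\so(2)$ & $-8$\\
 & $\ee_{6(-26)}$ & $\so(9,1)+\R$ & $0$\\
 & $\ee_{6(6)}$ & $\so(5,5)+\R$ & $0$\\ \hline\hline
{\bf (5)} $n\geq2$ & $\su(2n+1)$ & $\syp(n)+\gu(1)$ & $4n,\ 2n^2-n-1$\\ \hline
 & $\su_{2a+1}(2n+1)$ & $\syp_a(n)+\gu(1)$ & $4a,\ 2a^2-n-1$\\
 & $\su(n+1,n)$ & $\syp(n,\R)+\gu(1)$ & $0,\ n-1$\\
 & $\sll(2n+1,\R)$ & $\syp(n,\R)+\R$ & $0,\ 1-n$\\ \hline\hline
{\bf (6)} & $\so(7)$ & $\gg_2$ & $7$\\ \hline
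 & $\so(7)$ & $\gg_2$ & $7$\\
 & $\so(3,4)$ & $\gg_2^*$ & $-1$\\ \hline\hline
{\bf (7)} & $\gg_2$ & $\su(3)$ & $6$\\ \hline
 & $\gg_2$ & $\su(3)$ & $6$\\
 & $\gg_2^*$ & $\su(1,2)$ & $-2$\\
 & $\gg_2^*$ & $\sll(3,\R)$ & $0$\\ \hline\hline
{\bf (8)} & $\so(10)$ & $\spin(7)+\so(2)$ & $16,\ 7$\\ \hline
 & $\so_{8+2e}(10)$ & $\spin(7)+\so(2)$ & $16e,\ 7$\\
 & $\so(9,1)$ & $\spin(7)+\R$ & $0,\ 7$\\
 & $\so(6,4)$ & $\spin(3,4)+\so(2)$ & $0,\ -1$\\
 & $\so(5,5)$ & $\spin(3,4)+\R$ & $0,\ -1$\\
 & $\so^*(10)$ & $\spin(5,2)+\so(2)$ & $0,\ 3$\\
 & $\so^*(10)$ & $\spin(1,6)+\so(2)$ & $0,\ -5$\\ \hline\hline
{\bf (9)} & $\so(9)$ & $\spin(7)$ & $8,\ 7$\\ \hline
 & $\so_{8+e}(9)$ & $\spin(7)$ & $8e,\ 7$\\
 & $\so(5,4)$ & $\spin(3,4)$ & $0,\ -1$\\ \hline\hline
{\bf (10)} & $\so(8)$ & $\gg_2$ & $7,\ 7$\\ \hline
 & $\so_{7+e}(8)$ & $\gg_2$ & $7e,\ 7$\\
 & $\so_{e-1}(8)$ & $\gg_2^*$ & $-e,\ -1$\\ \hline\hline
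{\bf (11)} $n\geq2$ & $\so(2n+1)$ & $\gu(n)$ & $2n,\ n(n-1)$\\ \hline
 & $\so_{2a+1}(2n+1)$ & $\gu_a(n)$ & $2a,\ a^2-n$\\
 & $\so(n+1,n)$ & $\gll(n,\R)$ & $0,\ 0$\\ \hline\hline
{\bf (12)} $n\geq2$ & $\syp(n+1)$ & $\syp(n)+\gu(1)$ & $4n,\ 2$\\ \hline
 & $\syp_{a+1}(n+1)$ & $\syp_a(n)+\gu(1)$ & $4a,\ 2$\\
 & $\syp(n+1,\R)$ & $\syp(n,\R)+\gu(1)$ & $0,\ -2$\\
 & $\syp(n+1,\R)$ & $\syp(n,\R)+\R$ & $0,\ 0$\\ \hline
\end{longtable}
}

\section{Real Forms for $\gg$ Not Simple}\label{sec4}

In the remaining nonsymmetric primitive pairs $\gg=\bigoplus\gl(V_i)$, and each
$V_i$ is a sum of at most two blocks. Underlined blocks are shared among
several $V_i$:
\[
\begin{array}{llll}
(13) & \underline{\C^n},\ \ \underline{\C^n}\oplus\C &
(18) & \underline{\H}\oplus\H^n,\ \ \underline{\H}\oplus\H^m\\[2pt]
(14) & \underline{\H^2},\ \ \underline{\H^2}\oplus\H^n &
(19) & \underline{\H}\oplus\H^n,\ \ \underline{\H}\oplus\H^\ell,\ \
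       \underline{\H}\oplus\H^m\\[2pt]
(15) & \underline{\R^n},\ \ \underline{\R^n}\oplus\R &
(20) & \underline{\H}\oplus\H^n,\ \ \underline{\H}\oplus\underline{\H}',\ \
       \underline{\H}'\oplus\H^m\\[2pt]
(16) & \underline{\C^2}\oplus\C^n,\ \ \underline{\H}\oplus\H^m\qquad & &
\end{array}
\]
In (16) we identify $\C^2=\H$ and $\su(2)=\syp(1)$. The algebra $\gk$ is the sum
of the $\gl(W)$ over the blocks $W$, the shared ones embedded diagonally, plus
the block scalars in (13) and (16). Case (15) with $n=3,4$ is (19), (20) with
all parameters zero.

The module $\gp\cong\gg/\gk$ can be read from this list. Each $V_i$ with two
blocks contributes its off--diagonal part, which is irreducible. A block $W$
shared by $r$ of the $V_i$ contributes $\gl(W)\otimes(\R^r/\R)$, that is, $r-1$
copies of the simple algebra $\gl(W)$.
\smallskip

{\bf Cases (13)--(16).} The two simple ideals of $\gg$ are not isomorphic. So
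$\sigma=(\sigma_1,\sigma_2)$, where both components preserve the shared
$\gl(W)$ and agree on it. In (13)--(15) the first ideal is $\gl(W)$, so
$\sigma$ amounts to an involution $\sigma_2$ as in Lemma \ref{blocks}.

In (16) put $\sigma_1$ in the normal form of that lemma, with $W=\C^2$. Then
$\sigma_2=\Ad(y\oplus x)$ with $y\in Sp(1)$, $x\in Sp(m)$ and $x^2=y^2=\pm1$.
The element $y$ is prescribed by $\sigma_1$ up to the irrelevant overall sign,
and $y^2=1$ just when $\sigma_1$ is trivial on $\su(2)$. Finally $Sp(m)$ puts
$x$ in normal form without disturbing $\sigma_1$.
\smallskip

{\bf Cases (18)--(20).} Joining each $V_i$ to its nonzero blocks gives a tree.
An automorphism of the pair permutes the simple ideals of $\gg$ and those of
$\gk$, so it induces a symmetry of the tree that preserves dimensions and the
two kinds of vertices. These symmetries form a group $\Pi$, which acts on the
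pair by permuting coordinates. An element of order two in $\Pi$ exchanges two
arms of equal size.

An automorphism that fixes every vertex is given on each $V_i$ by a block
diagonal matrix. On a shared block these matrices agree up to sign, and because
the graph is a tree we can change signs to make them agree. So the automorphism
group is $(K/\{\pm1\})\rtimes\Pi$ with $K=\prod_W Sp(W)$.

Thus $\sigma=\Ad(s)\pi$ with $\pi^2=1$ and $s\,\pi(s)=\eta\in\{\pm1\}$. On a
block fixed by $\pi$ this says $s_W^2=\eta$, and (\ref{types}) applies. If
$\eta=1$ and $\underline{\H}$ is fixed, we choose the sign of $s$ so that $s=1$
there. On two exchanged blocks, conjugation by $K$ makes $s=(1,\eta)$. This
gives one line of Table 2 for each sign $\eta$, with $\pi=1$ and with
$\pi\neq1$.

When $\pi\ne1$, two exchanged ideals give a complex algebra. Two exchanged
summands of $\gp$ are inequivalent, so they merge into one minimal subspace of
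trace $0$, written $\overline{0,0}$. On $\R^r/\R$ the transposition has
eigenvalue $-1$ in (18) and eigenvalues $1,-1$ in (19). In (20), $\sigma$ acts
on the middle ideal through $(x,y)\mapsto(y,\eta x)$. This gives $\syp(1,1)$ or
$\syp(2,\R)$, with trace $2\eta$ on the off--diagonal part.
\smallskip

All other traces in Table 2 are given by (\ref{types}) and Lemma \ref{blocks}.
``Split'' means that every $\syp(r)$ in $\gg$ and $\gk$ becomes $\syp(r,\R)$.
With Proposition \ref{trace}, this completes the proof of Theorem
\ref{main}(a).

{\footnotesize\setlength{\tabcolsep}{3pt}
\begin{longtable}{|l|l|l|l|}
\multicolumn{4}{c}{\small\bf Table 2. Real Forms and Traces, $\gg$ Not Simple}\\[2pt]
\hline
 & $\gg_\sigma$ & $\gk_\sigma$ & $d_j$, then $t_j$\\ \hline\hline
\endfirsthead
\hline
 & $\gg_\sigma$ & $\gk_\sigma$ & $d_j$, then $t_j$\\ \hline\hline
\endhead
{\bf (13)} $n\geq2$ & $\su(n)+\su(n+1)$ & $\gu(n)$ & $n^2-1,\ 2n$\\ \hline
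 & $\su_a(n)+\su_{a+1}(n+1)$ & $\gu_a(n)$ & $a^2-1,\ 2a$\\
 & $\sll(n,\R)+\sll(n+1,\R)$ & $\gll(n,\R)$ & $1-n,\ 0$\\ \hline\hline
{\bf (14)} $n\geq1$ & $\syp(2)+\syp(n+2)$ & $\syp(2)+\syp(n)$ & $10,\ 8n$\\ \hline
 & $\syp_b(2)+\syp_{a+b}(n+2)$ & $\syp_b(2)+\syp_a(n)$ & $2b^2+2,\ 4ab$\\
 & split & split & $-2,\ 0$\\ \hline\hline
{\bf (15)} $n\geq5$ & $\so(n)+\so(n+1)$ & $\so(n)$ & $(n^2-n)/2,\ n$\\ \hline
 & $\so_a(n)+\so_{a+1}(n+1)$ & $\so_a(n)$ & $(a^2-n)/2,\ a$\\ \hline\hline
{\bf (16)} $n\geq1$ & $\su(n+2)+\syp(m+1)$ & $\gu(n)+\su(2)+\syp(m)$ & $3,4n,4m$\\ \hline
 & $\su_{a+2}(n+2)+\syp_{b+1}(m+1)$ & $\gu_a(n)+\su(2)+\syp_b(m)$ & $3,4a,4b$\\
$n$ even & $\sll(\frac n2+1,\H)+\syp_{b+1}(m+1)$ &
   $\gll(\frac n2,\H)+\su(2)+\syp_b(m)$ & $3,0,4b$\\
 & $\su_a(n+2)+\syp(m+1,\R)$ & $\gu_a(n)+\su(1,1)+\syp(m,\R)$ & $-1,0,0$\\
 & $\sll(n+2,\R)+\syp(m+1,\R)$ & $\gll(n,\R)+\sll(2,\R)+\syp(m,\R)$ & $-1,0,0$\\
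\hline\hline
{\bf (18)} $n\geq1$ & $\syp(n+1)+\syp(m+1)$ & $\syp(1)+\syp(n)+\syp(m)$ & $3,4n,4m$\\ \hline
 & $\syp_{a+1}(n+1)+\syp_{b+1}(m+1)$ & $\syp(1)+\syp_a(n)+\syp_b(m)$ & $3,4a,4b$\\
 & split & split & $-1,0,0$\\
$n=m$ & $\syp(n+1,\C)$ & $\syp(1)+\syp(n,\C)$ & $-3,\overline{0,0}$\\
$n=m$ & $\syp(n+1,\C)$ & $\syp(1,\R)+\syp(n,\C)$ & $1,\overline{0,0}$\\ \hline\hline
{\bf (19)} & $\syp(n+1)+\syp(\ell+1)+\syp(m+1)$ &
   $\syp(1)+\syp(n)+\syp(\ell)+\syp(m)$ & $3,3,4n,4\ell,4m$\\ \hline
 & $\syp_{a+1}(n{+}1)+\syp_{b+1}(\ell{+}1)+\syp_{c+1}(m{+}1)$ &
   $\syp(1)+\syp_a(n)+\syp_b(\ell)+\syp_c(m)$ & $3,3,4a,4b,4c$\\
 & split & split & $-1,-1,0,0,0$\\
$n=\ell$ & $\syp(n+1,\C)+\syp_{c+1}(m+1)$ & $\syp(1)+\syp(n,\C)+\syp_c(m)$ &
   $3,-3,\overline{0,0},4c$\\
$n=\ell$ & $\syp(n+1,\C)+\syp(m+1,\R)$ & $\syp(1,\R)+\syp(n,\C)+\syp(m,\R)$ &
   $-1,1,\overline{0,0},0$\\ \hline\hline
{\bf (20)} & $\syp(n+1)+\syp(2)+\syp(m+1)$ &
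   $\syp(n)+\syp(1)+\syp(1)+\syp(m)$ & $3,3,4,4n,4m$\\ \hline
 & $\syp_{a+1}(n{+}1)+\syp_{1+e}(2)+\syp_{b+e}(m{+}1)$ &
   $\syp_a(n)+\syp(1)+\syp(1)+\syp_b(m)$ & $3,3,4e,4a,4eb$\\
 & split & split & $-1,-1,0,0,0$\\
$n=m$ & $\syp(n+1,\C)+\syp(1,1)$ & $\syp(n,\C)+\syp(1,\C)$ &
   $\overline{0,0},2,\overline{0,0}$\\
$n=m$ & $\syp(n+1,\C)+\syp(2,\R)$ & $\syp(n,\C)+\syp(1,\C)$ &
   $\overline{0,0},-2,\overline{0,0}$\\ \hline
\end{longtable}
}

\noindent Unless restricted, $n,\ell,m\geq0$, and summands of dimension zero
are omitted.
\smallskip

{\bf The general case: proof of Theorem \ref{main}(b).} Let $(\gg,\gh)$ be a
compact weakly symmetric pair with $\gh=[\gk,\gk]+\gz$. An automorphism that
preserves $\gh$ preserves its normalizer $\gk$. So the involutions of
$(\gg,\gh)$ are exactly the involutions of $(\gg,\gk)$ that preserve $\gz$.

The $\gg_i$ are the minimal nonzero ideals of $\gg$ whose projections preserve
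$\gk$, so $\sigma$ permutes them. A fixed summand gives a real form of
$(\gg_i,\gk_i)$, and two exchanged summands give a complexification. With Lemma
\ref{cartan} this proves the first assertion.

Now $\gm=(\gk\cap\gh^\perp)+\gp$. By Lemma \ref{normalizer}, the minimal
subspaces of $\gp$ for $\gk$ and $\sigma$ remain minimal for $\gh$ and
$\sigma$. The trivial module $\gk\cap\gh^\perp$ is a sum of $d$ lines, each of
trace $\pm1$. Proposition \ref{trace} gives the signatures. \qed

\section{Riemannian, Lorentz and Trans--Lorentz Signatures}\label{sec5}

By Proposition \ref{trace}, the possible values of $q$ are found by choosing
one $\sigma$--eigenspace in each minimal subspace and adding the dimensions.
For symmetric pairs we therefore need the following.

\begin{lemma}\label{reflective}
Suppose an irreducible compact symmetric pair $(\gg,\gk)$ has an involution
$\varepsilon$ with $\dim\gp^-\in\{1,2\}$. Then the space is a sphere, a complex
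projective space, a quadric $SO(n+2)/[SO(n)\times SO(2)]$ with $n\geq3$, or
$SU(3)/SO(3)$.
\end{lemma}

\begin{proof}
In rank one we must exclude $\H P^n$, $n\geq 2$, and the Cayley plane. In the
first, Lemma \ref{blocks} shows that $\dim\gp^-$ is $2n$ or a multiple of $4$.
In the second it is $0$, $8$ or $16$, by (N) and (S).

Let the rank be at least two. Extend a maximal abelian subspace of $\gp^-$ to a
maximal abelian subspace $\ga$ of $\gp$. It is $\varepsilon$--stable, since for
$x\in\ga$ the vector $x-\varepsilon x$ lies in the first subspace. Write
$\gp=\ga+\sum_{\alpha>0}\gp_\alpha$, and view the irreducible system of
restricted roots as a subset of $\ga$. If $\ga^+=0$, then $\ga=\gp^-$ has
dimension two, and we replace $\ga$ by $\ker\alpha+\R y$ for some
$0\neq y\in\gp_\alpha\subset\gp^+$. So we may assume that $\ga^+$ and $\ga^-$
are both nonzero.

Call a root \emph{mixed} if it lies in neither $\ga^+$ nor $\ga^-$. By
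irreducibility there is a mixed root $\alpha$. The involution exchanges
$\gp_\alpha$ with the different space $\gp_{\varepsilon\alpha}$, and this
contributes $\dim\gp_\alpha$ to $\dim\gp^-$. Hence
$\dim\ga^-=\dim\gp_\alpha=1$, and $\pm\alpha,\pm\varepsilon\alpha$ are the only
mixed roots.

They span a plane $E\supset\ga^-$, and every root outside $E$ lies in $\ga^+$.
If $\beta$ is such a root, the reflection of $\alpha$ in $\beta$ is not in
$\ga^+$, so it is in $E$. Thus $\beta\perp\alpha$, and then $\beta\perp E$. By
irreducibility $\ga=E$.

The roots now lie on at most four lines, which excludes type $G_2$. Further,
$\alpha$ has multiplicity one, and neither $2\alpha$ nor $\alpha/2$ is a root.
In Cartan's list of rank two \cite[Ch.~X, Table VI]{H1978} this leaves
$SU(3)/SO(3)$ and the quadrics.
\end{proof}

{\bf Proof of Theorem \ref{main}(c).} Put $q_j=(d_j-|t_j|)/2$, so that the least
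value of $q$ is $\sum q_j$. It is zero just when $\sigma=\pm1$ on each summand.
For a symmetric pair this gives the compact form and its dual. The lines of
Tables 1 and 2 with all $|t_j|=d_j$ give the rest of Table 3.

{\small
\begin{longtable}{|l|p{10.5cm}|}
\multicolumn{2}{c}{\bf Table 3. Primitive Pairs of Riemannian Signature
($\gk_\sigma=\gk$)}\\[2pt] \hline
family & $\gg_\sigma$\\ \hline\hline
every family & the compact form\\ \hline
symmetric & the noncompact dual\\ \hline
(5), (8)--(12) & respectively $\su(2n,1)$, $\so(8,2)$, $\so(8,1)$, $\so(7,1)$,
   $\so(2n,1)$, $\syp(n,1)$\\ \hline
(13)--(16), (18)--(20) & any set of ideals $\gl(W\oplus W')$ replaced by their
   forms of signature $(\dim W,\dim W')$\\ \hline
(19), $n=\ell=0$ & $\syp(1,\C)+\syp(m+1)$ and $\syp(1,\C)+\syp(m,1)$\\ \hline
\end{longtable}
}

Now let $q\in\{1,2\}$. A complexification has $q=\dim\gp$, which allows only
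$\sll(2,\C)/\gll(1,\C)$.

For a real form of a symmetric pair, Lemma \ref{reflective} applies to $\sigma$
or to its product with the symmetry. Lemma \ref{blocks} then lists the
possibilities in the first three series. The sphere $S^n$ has the forms
$\so_{a+1}(n+1)/\so_a(n)$, with $t_1=a$. The space $\C P^n$, $n\geq2$, and the
quadric have $d_1=2n$. Their forms $\su_{a+1}(n+1)/\gu_a(n)$ and
$\so_{a+2}(n+2)/(\so_a(n)+\so(2))$ have $t_1=2a$, so we need $|a|=n-2$. Their
other forms have $t_1=0$ and $q=n$, which leaves $\sll(3,\R)/\gll(2,\R)$.

By Schur's lemma, the automorphisms of $(\su(3),\so(3))$ are generated by
$SO(3)$ and complex conjugation. The involutions that are nontrivial on
$\so(3)$ give $\su(2,1)$ and $\sll(3,\R)$, with $d_1=5$ and $t_1=\pm1$.

There remain the nonsymmetric entries of Tables 1 and 2. If all $q_j=0$ we need
a summand of dimension at most two. That happens only in (11) with $n=2$ and in
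(12), and it gives $q=2$. If some $q_j\neq0$, the tables give the following
lower bounds:
\[
\begin{array}{c|cccccccccccc}
 &(5)&(6)&(8)&(9)&(10)&(12)&(13)&(14)&(15)&(16)&(18)&(20)\\ \hline
\sum q_j\geq&4&3&8&7&6&4&3&4&4&3&3&4
\end{array}
\]
Three entries are left. In (7) the nonzero values are $2$ and $3$. In (11) the
split form has $\sum q_j\geq3$, while $|a|<n$ gives $q_1=n-|a|\geq2$, with
$q_2=0$ only for $n=2$. In (19) the sum is a multiple of $4$ if $\eta=1$, and
is $2+2(n+\ell+m)$ if $\eta=-1$. The survivors make up Table 4. \qed

{\small
\begin{longtable}{|l|l|l|}
\multicolumn{3}{c}{\bf Table 4. Primitive Pairs of Lorentz and Trans--Lorentz
Signature}\\[2pt] \hline
$\gg_\sigma$ & $\gk_\sigma$ & signature\\ \hline\hline
$\so(p+1,1)$, $\so(p,2)$ & $\so(p,1)$ & $(p,1)$, $p\geq1$\\ \hline\hline
$\so(p+1,2)$, $\so(p,3)$ & $\so(p,2)$ & $(p,2)$, $p\geq0$\\
$\su(n,1)$, $\su(n-1,2)$ & $\gu(n-1,1)$ & $(2n-2,2)$, $n\geq2$\\
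$\so(n+1,1)$, $\so(n-1,3)$ & $\so(n-1,1)+\so(2)$ & $(2n-2,2)$, $n\geq3$\\
$\sll(2,\C)$ & $\gll(1,\C)$ & $(2,2)$\\
$\sll(3,\R)$ & $\gll(2,\R)$ & $(2,2)$\\
$\su(2,1)$, $\sll(3,\R)$ & $\so(2,1)$ & $(3,2)$\\ \hline
$\gg_2^*$ & $\su(1,2)$ & $(4,2)$\\
$\so(5)$, $\so(4,1)$ & $\gu(2)$ & $(4,2)$\\
$\so(3,2)$ & $\gu(1,1)$ & $(4,2)$\\
$\syp(n+1)$, $\syp(n,1)$ & $\syp(n)+\gu(1)$ & $(4n,2)$, $n\geq2$\\
$\sll(2,\R)^3$, $\sll(2,\C)+\sll(2,\R)$ & $\sll(2,\R)$ & $(4,2)$\\ \hline
\end{longtable}
}

Theorem \ref{main}(b) now describes all spaces with $q\leq2$. In each case
below, the primitive summands not mentioned belong to Table 3.
\begin{itemize}
\item \emph{Riemannian:} there is no further condition.
\item \emph{Lorentz:} $d\geq1$, or one summand is a Lorentz pair of Table 4.
\item \emph{Trans--Lorentz:} $d\geq2$; or $d\geq1$ and one summand is Lorentz;
or two summands are Lorentz; or one summand is a trans--Lorentz pair of Table 4.
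\end{itemize}

\begin{remark}
These lists correct the arXiv version of \cite{CW2017} in the following places.
Family (8) has two further members, with $\gg_\sigma=\so^*(10)$; they are known
from \cite{KKPS1}. Items (viii)--(x) of families (16) and (17) in \cite{CW2017}
do not belong to those families, since their complexifications have three
simple ideals. The space $SL(3,\R)/SO(2,1)$ should be added to Table 5.3 there.
Finally, family (21) contributes indecomposable Lorentz and trans--Lorentz
pairs. An example is $(\su(3)+\su(3),\,\su(2)+\su(2)+\gu(1))$ with $\gu(1)$
diagonal, for which $d=1$.
\end{remark}

\begin{remark}\label{pointwise}
Definition \ref{family} includes every pair that is weakly symmetric in
Selberg's sense. Let $G_0$ be semisimple and $H_0$ a connected subgroup with
reductive algebraic Lie algebra. Suppose an automorphism $\mu$ of the pair
satisfies $\mu\xi\in-\Ad(H_0)\xi$ for every tangent vector $\xi$. Then $\mu$
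acts by $(-1)^r$ on invariant symbols of degree $r$. By symmetrization, it acts
on invariant differential operators as transposition does. An automorphism thus
equals an antiautomorphism, so the algebra of these operators is commutative.
That algebra depends only on the complexified pair, so the compact form is
spherical.

On the other hand, a member of a real form family need not have an isometry
reversing each tangent vector, the property studied in \cite{CW2012}; compare
the first question in \cite[\S7]{W2022}. So the classification has to be read
with Definition \ref{family}. To see this, take $SL(3,\R)/SL(2,\R)$, with
tangent space $\R Z+U+U^*$, where $U$ and $U^*$ are the eigenspaces of $\ad Z$
for two opposite eigenvalues. Use the metric $\kappa$ on $U+U^*$ and $t\kappa$
on $\R Z$. Then $Z$ extends to an invariant Killing field, and $\nabla Z$ is a
nonzero multiple of $\ad Z$. As $t\to0$, the Ricci operator tends to $0$ on $Z$
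and to the nonzero Einstein constant of $SL(3,\R)/GL(2,\R)$ on $U+U^*$. So for
small $t$ every isometry sends the field $Z$ to $\pm Z$. An isometry reversing
$Z+u$, with $0\neq u\in U$, would reverse both $Z$ and $u$. It would also
anticommute with $\nabla Z$ and so carry $U$ to $U^*$, a contradiction.
\end{remark}

\end{document}
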